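\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Recovering a current and an unknown medium]{On recovering a current and a medium with unknown interfaces from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

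\begin{document}

\begin{abstract}
We study the recovery of an impulsive electric current and of the surrounding medium from a single boundary measurement. For nonconducting media, every nonzero measurement determines a piecewise analytic permittivity, including its interfaces. It also determines the current, which is an arbitrary square integrable field, up to an explicit nonradiating part. The permeability is determined as well under an impedance condition that cannot be dropped. For conducting piecewise constant media we prove uniqueness for all currents outside a meagre set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}
Let $B\subset\R^3$ be a bounded Lipschitz domain with connected boundary. A \emph{medium} consists of a permittivity $\epsilon$, a permeability $\mu$ and a conductivity $\sigma$. These are bounded real functions, $\epsilon$ and $\mu$ have positive lower bounds, $\sigma\ge0$, and $(\epsilon,\mu,\sigma)=(1,1,0)$ outside $B$. A \emph{source} is a real field $J\in L^2(B)^3$, extended by zero. The current $J(x)\delta(t)$ generates fields that vanish for $t<0$ and solve
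\begin{equation}\label{eq:max}
-\epsilon\,\p_t\mathcal E+\curl\mathcal H=J\,\delta(t)+\sigma\mathcal E,\qquad
\mu\,\p_t\mathcal H+\curl\mathcal E=0\quad\text{in }\R^3\times\R .
\end{equation}
Fix a nonempty open set $\Gamma_0\subset\p B$, and let $\nu$ be the unit normal. The measurement is
\[
\Pi_{J,\epsilon,\mu,\sigma}=(\nu\times\mathcal E,\nu\times\mathcal H)|_{\Gamma_0\times\R_+},
\]
understood as a distribution in time. For two configurations $(J_j,\epsilon_j,\mu_j,\sigma_j)$, $j=1,2$, with measurements $\Pi_j$, we ask what follows from $\Pi_1=\Pi_2$. We call a source \emph{silent} if its measurement is zero. At best one can recover the medium when $J$ is not silent, and $J$ up to a silent source.

\begin{defn}
A \emph{partition} is a finite family of disjoint compact connected Lipschitz surfaces without boundary in $\overline B$, called \emph{interfaces}. The components of their complement are the \emph{regions}. A medium is \emph{piecewise constant} if its parameters are constant in each region. It is \emph{piecewise analytic} if the interfaces are real analytic and, in each region $\Omega$, the parameters are restrictions of functions real analytic near $\overline\Omega$.
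\end{defn}

Every medium below is of one of these two types.

\subsection{Background and motivation}
In electroencephalography and magnetoencephalography, $J$ is the neuronal current and the regions are the tissues of the head. For a known medium, finding $J$ is a linear problem; see \cite{AM}. Simultaneous recovery of the source and the medium was proposed by Deng, Liu and Uhlmann \cite{DLU}, whose work is the closest to ours. Their first theorem concerns parameters that are constant in $B$. Their second concerns nested layers with known interfaces, known $\mu$ and known $\sigma$, and recovers $\epsilon$ for two layers. Both require $\nabla\cdot(J_1-J_2)$, or a component of $\curl(J_1-J_2)$, to be harmonic or invariant in one direction, and both impose further conditions on the fields.

More is known about the scalar analogue in photoacoustic tomography, although it is open in general. The low frequency method of Liu and Uhlmann \cite{LU} has been extended under harmonicity \cite{KM} and monotonicity \cite{KU} conditions on the sound speed. Kian and Liu \cite{KL} recover certain unknown inclusions built from balls, under a bound on the speed and a nonzero mean condition on the source. Recent results assume a relation between source and speed \cite{Mo1}, a sparse source \cite{Mo2}, or a cylindrical structure \cite{JLNZ}. For one space dimension see \cite{Fe}.

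Finch and Hickmann \cite{FH} observed that uniqueness holds when the interior transmission problem of the two media has few eigenvalues, and applied this to radial speeds. Our treatment of nonconducting media starts from their observation. The usual discreteness theorems for transmission eigenvalues, such as \cite{Sy,CN}, need a contrast that is nondegenerate along the whole boundary. They do not apply when unknown interfaces cross, since the contrast then changes sign and its support has edges and cusps. We know of no earlier uniqueness theorem, scalar or electromagnetic, that allows both an arbitrary source and unknown analytic interfaces of arbitrary shape.

\subsection{Some remarks}
The main results are Theorems~\ref{th:1} and~\ref{th:2}. The first treats $\sigma=0$. It shows that \emph{every} source that is not silent determines a piecewise analytic $\epsilon$, with any number of unknown interfaces. No sign, size or energy decay condition is needed. The permeability may also be unknown, subject to \eqref{eq:imp}, and Proposition~\ref{pr:ex} shows that uniqueness fails without that condition. The second theorem treats conducting media and all sources outside a meagre set. It recovers $\epsilon$, $\sigma$ and the interfaces of a nonmagnetic layered body, and all three parameters of a homogeneous one. Its hypothesis on the source is of a different kind from those of \cite{DLU}: it concerns $J_1$ only, and $J_2$ is arbitrary. What remains open is stated in Remark~\ref{re:open}.

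The method is to remove the source and work at large complex frequencies. Time reversal, or taking residues at resonances, gives source-free solutions for the two media that agree outside $B$. If the media differ, these solutions must concentrate exponentially on a set of dimension at most one. Analyticity rules this out.

Section~2 collects the facts needed about the forward problem. Section~3 contains the uniqueness theorems.

\section{Auxiliary results on the forward Maxwell system}

We write $B_r=\{|x|<r\}$, fix $R$ with $\overline B\subset B_R$, and denote the $L^2(D)$ norm by $\|\cdot\|_D$, omitting $D=\R^3$. The dot product is bilinear. Constants $C$ may change from line to line.

\subsection{The reduced Maxwell system}
The operator $\A(E,H)=(-\curl H,\curl E)$ is skew-adjoint on $L^2(\R^3)^6$ with domain $H(\mathrm{curl};\R^3)^2$. The solution of \eqref{eq:max} is the orbit of $(-J/\epsilon,0)$ under a strongly continuous group, bounded for $t\ge0$. For $\Re s>0$, its Laplace transform $U(s)=(E(s),H(s))$ satisfies $\|U(s)\|\le C/\Re s$ and
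\begin{equation}\label{eq:red}
(\A+sM_s)U=-(J,0),\qquad M_s=\diag(\gamma,\mu),\quad\gamma=\epsilon+\sigma/s .
\end{equation}
We shall mostly work with the homogeneous system
\begin{equation}\label{eq:hom}
(\A+sM_s)V=0,\qquad V=(E,H).
\end{equation}
Inside a region, \eqref{eq:hom} implies
\begin{equation}\label{eq:ell}
\begin{split}
\Delta E&=s^2\gamma\mu E-\nabla(E\cdot\nabla\gamma/\gamma)+s\nabla\mu\times H,\\
\Delta H&=s^2\gamma\mu H-\nabla(H\cdot\nabla\mu/\mu)-s\nabla\gamma\times E .
\end{split}
\end{equation}

\begin{lem}\label{le:weight}
Let $Q$ be a bounded matrix function whose Hermitian part is at least $2\kappa>0$. Then $\A+Q$ is invertible. If $\rho>0$ is Lipschitz, $|\nabla\rho|\le\kappa\rho$ and $\rho W\in L^2$, then $\kappa\|\rho W\|\le\|\rho(\A+Q)W\|$.
\end{lem}
\begin{proof}
We have $\Re\langle(\A+Q)X,X\rangle\ge2\kappa\|X\|^2$, and likewise for the adjoint. Take $X=\rho W$ and use $|[\A,\rho]|\le\kappa\rho$.
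\end{proof}

\begin{lem}\label{le:ucp}
Let $s\ne0$, and let $\gamma$ be bounded away from zero on a connected open set $O$. A solution of \eqref{eq:hom} in $O$ that vanishes on a ball vanishes in $O$.
\end{lem}
\begin{proof}
By \eqref{eq:ell} the solution is analytic off the interfaces. Suppose it vanishes on one side of an interface near some point. It then solves, in a full neighbourhood, the system whose coefficients are continued analytically from the other side. Hence it is analytic, and so zero, in that neighbourhood.
\end{proof}

Extending the difference of the exterior fields by zero across $\Gamma_0$, we see in the same way that
\begin{equation}\label{eq:ext}
\Pi_1=\Pi_2\quad\Longleftrightarrow\quad U_1(s)=U_2(s)\ \text{ in }\R^3\setminus\overline B\text{ for }\Re s>0 .
\end{equation}

\subsection{Integral representations}
Let $\Phi_s(x)=e^{-s|x|}/(4\pi|x|)$ and $\G_s=(s^2-s\A-\nabla\nabla\cdot)\,\Phi_s*$, where $\nabla\nabla\cdot$ acts on both fields. Then $(\A+s)\G_s=sI$, and \eqref{eq:red} becomes
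\begin{equation}\label{eq:LS}
U=-\G_s\big[(M_s-I)U+s^{-1}(J,0)\big].
\end{equation}
The operator $\G_0$ is the orthogonal projection onto gradients, and $\G_s-\G_0$ is an entire family of compact operators on $L^2(B)^6$. Put $\bar a=\sup\sigma/\epsilon$. If $s\notin[-\bar a,0]$, then $\Re(e^{i\theta}\gamma)$ has a positive lower bound for some $\theta$. The Lax--Milgram lemma on the space of gradients then shows that $I+\G_0(M_s-I)$ is invertible. For $\Re s>0$, equation \eqref{eq:LS} has at most one solution by Lemma~\ref{le:weight}.

By the analytic Fredholm theorem, $(I+\G_s(M_s-I))^{-1}$ is meromorphic on $\C\setminus[-\bar a,0]$. Its poles are the \emph{resonances}. Thus $U(s)$ continues meromorphically with values in $H_{loc}(\mathrm{curl})^2$, and the identities in \eqref{eq:red} and \eqref{eq:ext} persist. At a pole $s$ of $U$, the leading Laurent coefficient $V$ satisfies $V=-\G_s(M_s-I)V$. It solves \eqref{eq:hom}, it is nonzero outside $B$ by Lemma~\ref{le:ucp}, and for large $|s|$
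\begin{equation}\label{eq:doub}
0<\|V\|_{B_{R+2}}\le e^{C|s|}\|V\|_{B_{R+1}} .
\end{equation}
When $\sigma=0$, time reversal gives further solutions of this kind.

\begin{lem}\label{le:rev}
Let $\sigma=0$ and let $J$ not be silent. Then
\[
V(s)=\big(E(s)+E(-s),\,H(s)-H(-s)\big)
\]
solves \eqref{eq:hom}. For $\zeta\in\{1,e^{i\pi/4}\}$ it satisfies \eqref{eq:doub} along a sequence $s_n=1+\zeta r_n$, $r_n\to+\infty$. The same sequence serves for two configurations with equal measurements.
\end{lem}
\begin{proof}
Both $U(s)$ and $(-E(-s),H(-s))$ solve \eqref{eq:red}, which gives the first claim. Let $u(s,r)$ be a spherical harmonic coefficient, of degree $\ell$, of a Cartesian component of $U(s)$. We choose it, and $r_0\in(R,R+1)$, so that $u(\cdot,r_0)\not\equiv0$. For $r>R$ we have $u=\alpha(s)h(s,r)$, where $h=r^{-1}e^{-sr}P_\ell(1/(sr))$ is the outgoing radial solution and $P_\ell$ is a polynomial with $P_\ell(0)=1$.

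The corresponding coefficient of $V(s)$ is $\alpha(s)h(s,r)\pm\alpha(-s)h(-s,r)$. Its Wronskian with $h(-s,r)$ is $2s\alpha(s)/r^2$. Interior estimates therefore give, for large $|s|$,
\[
|u(s,r_0)|\le e^{C|s|}\|V(s)\|_{B_{R+1}\setminus B_R}.
\]
The function $f=s^{-2}u(s,r_0)$ is bounded and holomorphic in $\Re s\ge1$. Suppose it decays faster than every exponential on the ray $1+\zeta\R_+$. The Phragm\'en--Lindel\"of principle, applied on each side of the ray and then in the half-plane, gives $|e^{N(s-1)}f(s)|\le\sup|f|$ for all $N$. So $f=0$, which is false. Hence $\|V(s_n)\|_{B_{R+1}\setminus B_R}\ge e^{-C|s_n|}$ along a sequence, which we may move slightly to avoid poles.

Finally, \eqref{eq:LS} at $-s_n$ and the bound $\|U(s_n)\|\le C$ give $\|V(s_n)\|_{B_{R+2}}\le e^{C|s_n|}(\|V(s_n)\|_B+1)$. The lower bound absorbs the last term.
\end{proof}

Next we identify the silent sources.

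\begin{lem}\label{le:silent}
Suppose that $\sigma=0$ or that the medium is piecewise constant. Then $J$ is silent if and only if
\begin{equation}\label{eq:silent}
\curl\big(e^{-t\sigma/\epsilon}J/\epsilon\big)=0\quad\text{in }\R^3\text{ for all }t\ge0 .
\end{equation}
In particular, a silent source with $\nabla\cdot J=0$ in $\R^3$ is zero.
\end{lem}
\begin{proof}
Condition \eqref{eq:silent} says that $\mathcal H\equiv0$ and $\mathcal E=-e^{-t\sigma/\epsilon}J/\epsilon$, so it implies silence. Together with $\nabla\cdot J=0$ it gives $\int|J|^2/\epsilon=0$. Conversely, let $J$ be silent, so that the fields vanish outside $B$. We must show that $\mathcal H\equiv0$.

Let $\sigma=0$. Then $U$ has no poles in $\C\setminus\{0\}$ and takes values in $L^2(\R^3)^6$. Thus the resolvent of the skew-adjoint generator, applied to the initial state, is holomorphic off $0$. By Stone's formula that state is stationary, and $\mathcal H\equiv0$.

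Now let the medium be piecewise constant, and put $a_\Omega=\sigma/\epsilon$ in the region $\Omega$. We first show that $U$ is rational in $s$. Mollify the fields in $t$. Suppose that a polynomial $P(\p_t)$ annihilates them for large $t$, either on a ball in $\Omega$ or in a region adjacent to $\Omega$. Then $P(\p_t)\mathcal H$ solves $(\epsilon\mu\p_t^2+\sigma\mu\p_t-\Delta)u=0$, with the constants of $\Omega$, in a slightly larger domain, and it vanishes on a ball there for large $t$. By Holmgren's theorem \cite[\S8.6]{Ho}, vanishing propagates across timelike surfaces. So $P(\p_t)\mathcal H=0$ in $\Omega$ for large $t$, and then $(\p_t+a_\Omega)P(\p_t)\mathcal E=0$ there. Passing through all regions, we find one polynomial that annihilates the fields everywhere for large $t$. By the group property it does so for all $t\ge0$. It does not depend on the mollifier, so $U$ is rational and vanishes at infinity.

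Since the energy is bounded, a pole at $0$ is simple. Its residue $(E_0,H_0)$ is a stationary state, so $\sigma E_0=0$ and $\curl H_0=0$. Also $\nabla\cdot(\mu H_0)=0$, whence $H_0=0$. In $\Omega$ we have $(\epsilon\mu s(s+a_\Omega)-\Delta)H(s)=\curl J$. Therefore $H(s)-H(-a_\Omega-s)$ solves the homogeneous equation. Its leading term at infinity must vanish, so
\begin{equation}\label{eq:sym}
H(s)=H(-a_\Omega-s)\quad\text{in }\Omega .
\end{equation}
In particular, $H|_\Omega$ has no pole at $0$ or $-a_\Omega$.

We now proceed inwards. In the unbounded region $U$ has no other poles by Lemma~\ref{le:ucp}, so $H=0$ there. Suppose that $H=0$ in a region $\Omega'$ adjacent to $\Omega$. Then $E=-J/(\epsilon(s+a_{\Omega'}))$ in $\Omega'$. At a pole of $U|_\Omega$ other than $0$ and $-a_\Omega$, the leading coefficient has nonzero tangential traces on the common interface, by unique continuation. Hence $H|_\Omega=H_1/(s+a_{\Omega'})$ for a fixed field $H_1$, and \eqref{eq:sym} forces $H_1=0$.
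\end{proof}

\subsection{Estimates at large complex frequencies}\label{se:high}
In this subsection $\sigma$ may have either sign. We take a sequence $s=s_n$ with $\tau=|s|\to\infty$ and $s/\tau\to\zeta\in\{1,e^{i\pi/4}\}$, and usually omit $n$. Estimates are meant for large $n$, with constants and neighbourhoods independent of $n$. Lemma~\ref{le:weight} applies to $Q=sM_s$ with $\kappa$ comparable to $\tau$.

\begin{lem}\label{le:collar}
Let $D'\Subset D$ be bounded open sets. There is $c>0$ such that solutions of \eqref{eq:hom} in $D$ satisfy $\|E\|_{D'}\le e^{-c\tau}\|E\|_{D\setminus D'}$.
\end{lem}
\begin{proof}
Take $\chi\in C_c^\infty(D)$ equal to $1$ near $\overline{D'}$. Lemma~\ref{le:weight}, applied to $\chi V$ with $\rho=e^{-\kappa\dist(\cdot,D')}$, gives $\|V\|_{D'}\le e^{-2c\tau}\|V\|_{\operatorname{supp}\nabla\chi}$. Caccioppoli's inequality bounds the last norm by $C\|E\|_{D\setminus D'}$.
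\end{proof}

\begin{lem}\label{le:an}
Let the medium be piecewise analytic, and let $V=V_n$ solve \eqref{eq:hom} in $\R^3$ with $\|V\|_{B_{R+2}}\le e^{C\tau}$.
\begin{enumerate}
\item[(a)] For each region $\Omega$, the restriction $V|_\Omega$ extends holomorphically to a complex neighbourhood of $\overline{\Omega\cap B_{R+1}}$, where it is bounded by $e^{C\tau}$.
\item[(b)] Let $S$ be an interface, or a piece of analytic surface inside a region. Suppose that the tangential trace $g$ of $V$ on $S$ is bounded by $e^{-b\tau}$, $b>0$, in a complex neighbourhood of $x_0$ in $S$. Then $|V|\le e^{-b\tau/2}$ near $x_0$ in $\R^3$.
\item[(c)] If $\tau^{-1}\log|V|\to-\infty$ uniformly on some ball in $B_{R+1}$, then this holds on $B_{R+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:ell}, $e^{is\theta}V(x)$ solves a system in $(x,\theta)\in\R^4$ with the scalar elliptic principal part $\Delta_x+\epsilon\mu\p_\theta^2$. Its lower order coefficients are holomorphic and bounded uniformly in $n$. For such a system, a solution extends holomorphically to a fixed neighbourhood of each compact subset of its domain, with a bound by a fixed multiple of its $L^2$ norm \cite[\S6.6]{Mor}. This proves (a) away from the interfaces.

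Near an interface $\Gamma$ we first extend $g$, using the parameter trick of Angenent \cite{An}. Let $(y,t)\in\Gamma\times(-t_0,t_0)$ be normal coordinates, and let $\pi$ be the nearest point projection onto $\Gamma$. For small $h\in\R^3$ put $F_h(y,t)=(\pi(y+h),t)$. Pull back $E$ and $H$ as one-forms. The result $V_h$ solves \eqref{eq:hom} with the coefficient
\[
M_{s,h}=\det(DF_h)\,DF_h^{-1}(M_s\circ F_h)\,DF_h^{-T},
\]
taken blockwise and extended by $M_s$ outside the tube. Since $F_h$ preserves both sides of $\Gamma$, this coefficient is holomorphic in $h$ with values in $L^\infty$, and equals $M_s+O(|h|)$. For a cutoff $\chi(t)$ equal to $1$ near $0$,
\[
\chi V_h=(\A+sM_{s,h})^{-1}[\A,\chi]V_h .
\]
The field $[\A,\chi]V_h$ involves $V$ only away from the interfaces. By Lemma~\ref{le:weight}, $\chi V_h$ therefore extends holomorphically to a fixed complex ball in $h$, with values in $H(\mathrm{curl})^2$ and norm at most $e^{C\tau}$.

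Taking traces, the same holds in a chart of $\Gamma$ for $w(h,x)=g(F_h(x))$, with values in $H^{-1/2}_{loc}$. Since $\p_hF_h$ has rank two, each $\p_{x_i}w$ is a combination of the $\p_{h_k}w$ with analytic coefficients. Two applications of Cauchy's inequalities improve $H^{-1/2}_{loc}$ to $H^{3/2}_{loc}\subset C^0$. Now fix $x$ and let $h$ range over the tangent plane. This shows that $g$ extends holomorphically with the bound $e^{C\tau}$.

Let $S$ be as in (b). Since $g$ is smooth, $V$ is smooth up to $S$ from each side, by the usual div--curl estimates. Maxwell's equations express the one-sided values of $V$ and $\p_\nu V$ through tangential derivatives of $g$, with coefficients $O(\tau)$. Apply the linear Cauchy--Kovalevskaya theorem \cite[\S9.4]{Ho} and Holmgren's theorem to $e^{is\theta}V$, with complex $|\theta|<r$. For each small $r$ we obtain $r'>0$ such that both one-sided parts $V^\pm$ extend holomorphically, with
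\begin{equation}\label{eq:CK}
\sup_{|z-x_0|<r'}|V^\pm|\le C_r\tau e^{r\tau}\sup_{|z-x_0|<r}|g| .
\end{equation}
The last supremum is over the complexification of $S$. This completes (a), and $r<b/2$ gives (b).

For (c), the two-constants theorem and (a) propagate superexponential decay through the complex neighbourhood of a region. Estimate \eqref{eq:CK} carries it across each interface.
\end{proof}

\subsection{Resonances on the negative axis}
The next proof adapts the argument of Lax and Phillips \cite{LP} for obstacles; see also Beale \cite{Be}.

\begin{prop}\label{pr:res}
Let the medium be piecewise constant with $\mu=1$. Suppose that one interface encloses all the others, and that $(\epsilon,\sigma)\ne(1,0)$ just inside it. Then there are $\tau_n\to+\infty$ and real nonzero solutions $(E_n,H_n)$ of \eqref{eq:hom} at $s=-\tau_n$ such that $U$ has a pole at $-\tau_n$ whenever $\int_BJ\cdot E_n\ne0$.
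\end{prop}
\begin{proof}
Put $\G^e_s=(s^2-\nabla\nabla\cdot)\Phi_s*$ and $q=\epsilon-1-\sigma/\tau$, with $\tau$ large. At $s=-\tau$, equation \eqref{eq:LS} gives $E=-\G^e_{-\tau}[qE-J/\tau]$. Suppose that $E_n=-\G^e_{-\tau}[qE_n]$ and that $U$ is regular at $-\tau$. Pairing the equation for $E$ with $qE_n$, and using the symmetry of $\G^e_{-\tau}$, we get $\int J\cdot E_n=0$. It thus suffices to show that $I+\G^e_{-\tau}q$ has a kernel for arbitrarily large $\tau$.

Let $D$ be the interior of the outer interface, and let $D\setminus D'$ be a collar of $\p D$ on which $q$ is constant. There $q$ has a fixed sign $\varsigma$, and $|q|\ge c/\tau$. Place the origin at the centre of a ball $b$ in the collar. On real square integrable tangent fields on $\mathbb S^2$ define
\[
Tg(x)=\int_{\mathbb S^2}e^{\tau\theta\cdot x}g(\theta)\,d\theta\quad(x\in D),\qquad \mathcal Rg(\theta)=g(-\theta).
\]
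Since $\Phi_{-\tau}-\Phi_\tau=\frac{\tau}{8\pi^2}\int_{\mathbb S^2}e^{\tau\theta\cdot x}d\theta$, we have $\G^e_{-\tau}=\G^e_\tau+\frac{\tau^3}{8\pi^2}T\mathcal RT^*$. The operator $I+\G^e_\tau q$ is invertible by the Fredholm argument following \eqref{eq:LS}. Set
\[
F_\tau=\tfrac{\tau^3}{8\pi^2}\,T^*q(I+\G^e_\tau q)^{-1}T .
\]
This operator is compact, self-adjoint and continuous in $\tau$. If $\mathcal RF_\tau g=-g\ne0$, then $(I+\G^e_\tau q)^{-1}Tg$ is a nonzero element of the required kernel.

Write $E^i=Tg$ and $(I+\G^e_\tau q)^{-1}E^i=E^i+W$. Then $W$ extends to a decaying solution of $\tau^{-2}\curl\curl W+(1+q)W=-qE^i$. Testing with $W$ gives $0\le-\int qE^i\cdot W\le\int q^2(1+q)^{-1}|E^i|^2$. Hence
\[
\int\frac{q}{1+q}|E^i|^2\le\frac{8\pi^2}{\tau^3}\langle F_\tau g,g\rangle\le\int q|E^i|^2 .
\]
By Lemma~\ref{le:collar} for the vacuum, the collar dominates both integrals. So for large $\tau$ we have $F:=\varsigma F_\tau\ge F^0\ge0$, where $\langle F^0g,g\rangle=\|Tg\|_b^2$.

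It remains to show that $1$ is an eigenvalue of $S_\tau=-\varsigma F^{1/2}\mathcal RF^{1/2}$ for arbitrarily large $\tau$. Since $F^0\le F$, there is a contraction $Y$ with $(F^0)^{1/2}=F^{1/2}Y$. Then $Y^*S_\tau Y=-\varsigma(F^0)^{1/2}\mathcal R(F^0)^{1/2}=-\varsigma\mathcal RF^0$, because $F^0$ commutes with $\mathcal R$.

For each $\ell\ge1$ take $g_\ell=\theta\times\nabla Y_\ell$, with $Y_\ell$ a spherical harmonic of degree $\ell$. Then $\mathcal Rg_\ell=(-1)^\ell g_\ell$. The Funk--Hecke formula gives $Tg_\ell=4\pi i_\ell(\tau|x|)g_\ell(x/|x|)$, where $i_\ell$ is the modified spherical Bessel function. These fields are orthogonal in $L^2(b)$, and their norms tend to infinity with $\tau$. Using those $\ell$ with $(-1)^\ell=-\varsigma$, the min--max principle shows that the number of eigenvalues of $S_\tau$ above $1$ tends to infinity. That number is finite for each $\tau$, and the eigenvalues are continuous in $\tau$. Hence they cross $1$ at arbitrarily large $\tau$.
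\end{proof}

\section{Unique recovery results for the inverse problem}

For two media we consider the impedance condition
\begin{equation}\label{eq:imp}
|\mu_1-\mu_2|\le C\,\Big|\frac{\mu_1}{\epsilon_1}-\frac{\mu_2}{\epsilon_2}\Big|\quad\text{a.e. in }\R^3,\text{ for some }C .
\end{equation}
It holds if $\mu_1=\mu_2$, and also if $\epsilon_1=\epsilon_2$. For piecewise constant media it holds whenever different values of $(\epsilon,\mu)$ have different ratios $\mu/\epsilon$.

We begin with three auxiliary lemmas. The first concerns the model problem in a half-space.

\begin{lem}\label{le:half}
Let $M_j=\diag(\epsilon_j,\mu_j)$ be constant, with entries in $[1/L,L]$. Let $m\ge0$ be an integer and $(\alpha,\beta)\in\R^2\setminus\{0\}$. Put $\alpha'=\alpha/\sqrt{\epsilon_1\epsilon_2}$ and $\beta'=\beta/\sqrt{\mu_1\mu_2}$. Assume that
\[
\zeta=e^{i\pi/4}\ \text{ and }\ |\alpha'|+|\beta'|\le L|\alpha'-\beta'|,\qquad\text{or}\qquad\zeta=1\ \text{ and }\ \beta=0 .
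\]
The following holds for all $c>0$ below a bound depending only on $L$. Let $v$ be continuous on $\{y_3\ge0\}$ and solve $(\A+\zeta M_1)v=0$ for $y_3>0$. Suppose that $e^{p\cdot y}v$ is bounded for some $p\in\R^3$ with $|p|\le c$. Let $w$ vanish for $y_3<0$, with $e^{-2c|y|}w\in L^2$ and
\begin{equation}\label{eq:model}
(\A+\zeta M_2)w=-\zeta\,\mathbf 1_{\{y_3>0\}}\,y_3^m\diag(\alpha,\beta)\,v\quad\text{in }\R^3 .
\end{equation}
Then $v=0$ and $w=0$.
\end{lem}
\begin{proof}
Write $y=(y',y_3)$. Multiply by $e^{p'\cdot y'}$ and take the Fourier transform in $y'$, in the sense of distributions. Then $\nabla_{y'}$ becomes $i\xi$, where $\xi=\xi'+ip'$ and $\xi'\in\R^2$. Put $k_j=\zeta\sqrt{\epsilon_j\mu_j}$ and $\lambda_j=(\xi\cdot\xi+k_j^2)^{1/2}$. For small $c$, the principal root is smooth in $\xi'$, and $\Re\lambda_j$ and $\Re k_j$ exceed $2c$.

The bound on $v$ excludes the growing exponential. So the transform of $v$ is $e^{-\lambda_1y_3}(\hat E,\hat H)$, where, with $\eta_1=(i\xi,-\lambda_1)$,
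\begin{equation}\label{eq:pol}
\eta_1\times\hat H=\zeta\epsilon_1\hat E,\qquad\eta_1\times\hat E=-\zeta\mu_1\hat H,\qquad\eta_1\cdot\hat E=\eta_1\cdot\hat H=0 .
\end{equation}
Denote the right side of \eqref{eq:model} by $(f,g)$. Since $2c<\Re k_2$,
\[
w=\Phi_{k_2}*\Big(\frac{k_2^2f-\nabla\nabla\cdot f}{\zeta\epsilon_2}+\curl g,\ \frac{k_2^2g-\nabla\nabla\cdot g}{\zeta\mu_2}-\curl f\Big).
\]
For $y_3<0$, the transform of $\Phi_{k_2}*(f,g)$ is
\[
-\frac{\zeta\,m!\,e^{\lambda_2y_3}}{2\lambda_2(\lambda_1+\lambda_2)^{m+1}}\,(\alpha\hat E,\beta\hat H).
\]
As $w=0$ there, we obtain, with $\eta_2=(i\xi,\lambda_2)$,
\begin{equation}\label{eq:two}
\begin{split}
\alpha\big(k_2^2\hat E-\eta_2(\eta_2\cdot\hat E)\big)+\beta\zeta\epsilon_2\,\eta_2\times\hat H&=0,\\
\beta\big(k_2^2\hat H-\eta_2(\eta_2\cdot\hat H)\big)-\alpha\zeta\mu_2\,\eta_2\times\hat E&=0 .
\end{split}
\end{equation}
Since $\eta_2=\eta_1+(\lambda_1+\lambda_2)e_3$, the third components and \eqref{eq:pol} give
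\[
(\alpha'\Theta-\beta')\hat E_3=0,\qquad(\beta'\Theta-\alpha')\hat H_3=0,\qquad\Theta=\frac{\xi\cdot\xi+\lambda_1\lambda_2}{k_1k_2}.
\]

Neither factor vanishes. Indeed, if $\zeta=e^{i\pi/4}$, a zero would require $\Theta\in\R$ and $|\Theta-1|\ge1/L$. For $|\xi'|\le|p'|$ we have $\Theta=1+O(c^2)$. For $|\xi'|>|p'|$ we have $|\arg\lambda_j|<\pi/4$, so the numerator of $\Theta$ has positive real part, while its denominator is purely imaginary. If $\zeta=1$ and $\beta=0$, a zero would require $\Theta=0$. This implies $\xi\cdot\xi=-k_1^2k_2^2/(k_1^2+k_2^2)$, contrary to $\Re\,\xi\cdot\xi\ge-c^2$.

Thus $\hat E_3=\hat H_3=0$. Now \eqref{eq:pol} gives $(\xi\cdot\xi)\hat E=0$, $\eta_2\cdot\hat E=0$ and $\eta_2\times\hat H=-(\lambda_2/\lambda_1)\zeta\epsilon_1\hat E$. The first line of \eqref{eq:two} becomes
\[
\Big(\alpha'-\beta'\,\frac{\lambda_2k_1}{\lambda_1k_2}\Big)\hat E=0 .
\]
Where $\xi\cdot\xi=0$, this factor equals $\alpha'-\beta'\ne0$. So $\hat E$ is annihilated by two smooth functions with no common zero. Hence $\hat E=0$, and $v=w=0$ follows.
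\end{proof}

The second lemma says that a subharmonic function cannot have a conical peak on the real line.

\begin{lem}\label{le:sub}
Let $u\le C_0$ be subharmonic in the disc $|z|<r$, where $C_0>0$.
\begin{enumerate}
\item[(a)] If $u\le0$ on $(-r,r)$, then $u(z)\le CC_0|\Im z|/r$ for $|z|\le r/2$, with $C$ absolute.
\item[(b)] If $u(t)\le-c_1|t|$ on $(-r,r)$ with $c_1>0$, then $u\le-b$ for $|z|\le r_1$. Here $b,r_1>0$ depend only on $r$, $C_0$ and $c_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the harmonic measure estimate in a half-disc. For (b), the function $h=\frac{2c_1}{\pi}\Im(z\log(-iz))$ is harmonic for $\Im z>0$ and equals $-c_1|t|$ on the real line. The same estimate gives $u\le h+C_1\Im z$ for $|z|\le r/2$, $\Im z\ge0$. At $z=r_1e^{i\theta}$ the right side is
\[
r_1\Big[\Big(\frac{2c_1}{\pi}\log r_1+C_1\Big)\sin\theta-\frac{2c_1}{\pi}\Big(\frac\pi2-\theta\Big)\cos\theta\Big].
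\]
For small $r_1$ this is negative on all of $[0,\pi]$. Treat the lower half-disc likewise and use the maximum principle.
\end{proof}

The third lemma describes where two different piecewise analytic media disagree. Discard every interface across which the parameters of its medium are analytic. By connectedness, the parameters then fail to be analytic at every point of each remaining interface. Consider the open set of points near which the two media agree almost everywhere. Let $G$ be its unbounded component, and let $K=\R^3\setminus G$.

\begin{lem}\label{le:geo}
Every point of $\p K$ lies on an interface. An interface that meets $K$ is contained in $K$, together with its interior. Moreover, there is a nonempty compact set $Z$ with the following properties.
\begin{enumerate}
\item[(a)] Distinct interfaces meet only in $Z$.
\item[(b)] Near $x_*\in\p K\setminus Z$, the set $K$ is the closed inner side of an interface $\Gamma$. On that side, for some integer $m\ge0$ and some $d\in\R^3\setminus\{0\}$,
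\[
(\epsilon_1-\epsilon_2,\mu_1-\mu_2,\sigma_1-\sigma_2)(x)=\dist(x,\Gamma)^m\big(d+O(|x-x_*|)\big).
\]
\item[(c)] For each $x_0$, all but finitely many unit vectors $e$ satisfy $\dist(x_0+te,Z)\ge c_e|t|$ for small $t$, with $c_e>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that an interface $\Gamma$ of one medium meets $G$. An open piece of it then lies on an interface of the other medium, and the two coincide by analyticity. On each side of $\Gamma$ the media agree on an open set, and so they agree near all of $\Gamma$. Thus $\Gamma\subset G$. Consequently an interface that meets $K$ misses $G$. So does its interior, since $G$ is connected and unbounded. A point of $\p G$ on no interface would belong to $G$ by analytic continuation, which is absurd.

Put into $Z$ one arbitrary point and all intersections of distinct interfaces. Near any other point of $\p K$, the inner side of the interface lies in $K$ and the outer side lies in $G$. The media cannot agree identically on that inner side.

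For each interface $\Gamma$ and regions $\Omega_1,\Omega_2$ of the two media, cover $\Gamma\cap\overline{\Omega_1}\cap\overline{\Omega_2}$ by finitely many small closed coordinate discs. Near each disc the difference of the analytic extensions is either zero or of the form $t^md_m(y)+O(t^{m+1})$ in normal coordinates, with $d_m\not\equiv0$. Add the zeros of $d_m$ in the disc to $Z$. This gives (b).

Locally, $Z$ lies in finitely many zero sets of nonzero analytic functions on surfaces. The tangent cone of each lies in the zero set of a nonzero homogeneous polynomial in two variables, and hence in finitely many lines. This gives (c).
\end{proof}

We can now prove the central statement.

\begin{prop}\label{pr:rigid}
Let $s=s_n$, $\tau$ and $\zeta$ be as in Section~\ref{se:high}. Consider two piecewise analytic media, and assume one of the following:
\begin{enumerate}
\item[(A)] $\sigma_1=\sigma_2=0$, condition \eqref{eq:imp} holds, and $\zeta=e^{i\pi/4}$;
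\item[(B)] the media are piecewise constant, with $\sigma_j$ of either sign, $\mu_1=\mu_2$, and $s=\tau$.
\end{enumerate}
Suppose that for each $n$ there are solutions $V_1,V_2$ of the respective systems \eqref{eq:hom} in $\R^3$ that agree outside $B$ and satisfy \eqref{eq:doub}. Then the media coincide.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{le:ucp}, $V_1=V_2$ in $G$. Normalize so that $\max_j\|V_j\|_{B_{R+2}}=1$. By \eqref{eq:doub} and Lemma~\ref{le:an}(c), $\max_j\sup_K|V_j|\ge e^{-C\tau}$ along a subsequence. Here and below, suprema are taken off the interfaces. We renormalize so that
\begin{equation}\label{eq:norm}
\max_j\sup_K|V_j|=1 ,
\end{equation}
and Lemma~\ref{le:an} still applies.

\smallskip
\emph{Step 1: concentration on $Z$.} We show that, for a small fixed $c>0$,
\begin{equation}\label{eq:agmon}
\tau^{-1}\log|V_j|\le-c\dist(\cdot,Z)+o(1)\quad\text{uniformly on }K .
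\end{equation}
Given $\eta>0$, let $\psi$ be the convolution of $c\dist(\cdot,Z)$ with a narrow Gaussian. Then $\psi$ is entire, and on $\R^3$ it satisfies $\psi\ge0$, $|\nabla\psi|\le c$ and $|\psi-c\dist(\cdot,Z)|\le\eta$. Put $N_n=\max_j\sup_Ke^{\tau\psi}|V_j|\ge1$. Choose $x_n\in K$, off the interfaces, at which at least half of this value is attained.

It suffices to show that all limit points of $(x_n)$ lie in $Z$. For then \eqref{eq:norm} gives $N_n\le e^{2\eta\tau}$, and $\eta$ is arbitrary. So suppose that $x_n\to x_*\notin Z$ along a subsequence, and set
\[
v_j^n(y)=N_n^{-1}e^{\tau\psi(x_n)}V_j(x_n+y/\tau),\qquad K_n=\tau(K-x_n).
\]
On $K_n$ we have
\begin{equation}\label{eq:growth}
|v_j^n(y)|\le e^{\tau(\psi(x_n)-\psi(x_n+y/\tau))}\le e^{c|y|}.
\end{equation}

At most one interface passes through $x_*$. If there is one, let $f$ be the boundary value on it of $e^{\tau\psi}V_j/N_n$, taken from a side that lies in $K$. In an analytic chart, $f$ is holomorphic, bounded by $e^{C\tau}$, and bounded by $1$ at real points. Lemma~\ref{le:sub}(a), applied on complex lines, gives $|f(z)|\le e^{C\tau|\Im z|}$. So the derivatives of $f$ of order $k$ are $O(\tau^k)$ at real points. Hence the boundary values of $v_j^n$ are locally bounded in every $C^k$.

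Interior and Dirichlet Schauder estimates for the rescaled system \eqref{eq:ell} now bound $v_j^n$ locally in $C^1$ on $K_n$, up to the interface from each such side. A subsequence converges to limits $v_1,v_2$. They are not both zero, because $\max_j|v_j^n(0)|\ge1/2$. By \eqref{eq:growth}, $e^{p\cdot y}v_j$ is bounded, where $p=\nabla\psi(x_*)$.

If $\tau\dist(x_n,\p K)\to\infty$, then each $v_j$ solves $(\A+\zeta M)v_j=0$ in $\R^3$, with $M$ positive and taking at most two values. Lemma~\ref{le:weight} with $\rho=e^{-2c|y|}$ gives $v_1=v_2=0$, a contradiction.

Otherwise $x_*\in\p K\setminus Z$. After a further extraction and a rigid motion, $K_n$ tends to $\{y_3\ge0\}$. Let $M_j$ be the inner limit of $\diag(\epsilon_j,\mu_j)$ at $x_*$, and take $m$ and $d$ from Lemma~\ref{le:geo}(b). Define
\[
(\alpha,\beta,\delta_n)=
\begin{cases}
(d_1,d_2,\tau^{-m})&\text{in case (A)},\\
(d_1,0,1)&\text{in case (B) if }d_1\ne0,\\
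(d_3,0,\tau^{-1})&\text{in case (B) if }d_1=0 .
\end{cases}
\]
Note that $m=0$ in case (B). In the variable $y$, the matrix $Q_n=(M_{1,s}-M_{2,s})/\delta_n$ is supported in $K_n$ and bounded by $C(1+|y|)^m$. It tends almost everywhere to $\mathbf 1_{\{y_3>0\}}y_3^m\diag(\alpha,\beta)$. The field $w_n=(v_1^n-v_2^n)/\delta_n$ is supported in $K_n$ and solves
\[
\big(\A+(s/\tau)M_{2,s}\big)w_n=-(s/\tau)Q_nv_1^n\quad\text{in }\R^3 .
\]
By Lemma~\ref{le:weight} and \eqref{eq:growth}, $e^{-2c|y|}w_n$ is bounded in $L^2$. A weak limit $w$ vanishes for $y_3<0$ and solves \eqref{eq:model}.

It remains to check, in case (A), that the constant $L$ of Lemma~\ref{le:half} is independent of $x_*$. Write $\epsilon_1/\epsilon_2=e^{2X}$ and $\mu_1/\mu_2=e^{2Y}$. Condition \eqref{eq:imp} gives $|X|+|Y|\le C|X-Y|$, and hence
\[
|\sinh X|+|\sinh Y|\le L\,|\sinh X-\sinh Y|
\]
with $L$ depending only on the media. Now $2\sinh X=(\epsilon_1-\epsilon_2)/\sqrt{\epsilon_1\epsilon_2}$, and similarly for $Y$. Divide by $\dist(x,\Gamma)^m$ and let $x\to x_*$. This gives $|\alpha'|+|\beta'|\le L|\alpha'-\beta'|$.

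Thus $c$ can be fixed in advance, independently of $\eta$ and $x_*$. Lemma~\ref{le:half} gives $v_1=w=0$, and then $v_2=v_1-(\lim\delta_n)w=0$. This contradiction proves \eqref{eq:agmon}.

\smallskip
\emph{Step 2: such concentration is impossible.} Fix $x_0\in K$ and $j$. If $x_0$ lies on an interface of the $j$th medium, let $S$ be that interface. Otherwise let $S$ be a small piece of analytic surface through $x_0$ with one side in $K$. By Lemma~\ref{le:geo} such a piece exists, and in both cases \eqref{eq:agmon} holds for the tangential trace $g$ of $V_j$ on $S$.

Choose an analytic chart of $S$ centred at $x_0$ whose first direction is as in Lemma~\ref{le:geo}(c). The function $u_n=\tau^{-1}\log|g|$ is plurisubharmonic and bounded above in a fixed bidisc. At real points,
\[
u_n(t_1,t_2)\le-c_1|t_1|+C|t_2|+o(1),\qquad c_1>0 .
\]
For small $\delta>0$, apply Lemma~\ref{le:sub}(a) in the second variable on the disc of radius $\delta$. This gives $u_n(t_1,z_2)\le-c_1|t_1|+C\delta+o(1)$ for real $t_1$ and complex $|z_2|\le\delta^2$. Lemma~\ref{le:sub}(b) in the first variable then gives
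\[
u_n\le-b+C\delta+o(1)\qquad\text{for }|z_1|\le r_1,\ |z_2|\le\delta^2,
\]
with $b$, $r_1$ and $C$ independent of $\delta$. For small $\delta$, Lemma~\ref{le:an}(b) shows that $V_j\to0$ uniformly near $x_0$. Since $K$ is compact, this contradicts \eqref{eq:norm}.
\end{proof}

When the interfaces are known, a classical monotonicity argument for transmission eigenvalues (compare \cite{Sy}) is enough, and they need only be Lipschitz.

\begin{lem}\label{le:lip}
\textup{(a)} Let two different media be piecewise constant on the same partition, with $\mu_1=\mu_2$ and $\sigma_j$ of either sign. For large $s=\tau>0$, solutions $V_1,V_2$ of \eqref{eq:hom} in $\R^3$ that agree outside $B$ are zero.

\textup{(b)} Let two different media be constant in $B$, with $\sigma_j=0$. For small $s=\tau>0$, solutions $V_1,V_2\in L^2(B)^6$ of \eqref{eq:hom} in $B$ with equal tangential traces are zero.
\end{lem}
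\begin{proof}
Let $\mu_1=\mu_2=\mu$, and let the tangential traces agree on the boundary of a Lipschitz domain $D$. With $q=\gamma_1-\gamma_2$ and $W=E_1-E_2$,
\[
\curl(\mu^{-1}\curl W)+\tau^2\gamma_2W=-\tau^2qE_1 .
\]
The left side gives zero when tested with $\overline{E_2}$, and a nonnegative number when tested with $\overline W$. Hence
\begin{equation}\label{eq:mono}
\int_Dq|E_1|^2\le0 .
\end{equation}

(a) Moving inwards, take a first region in which the media differ, and let $D$ be the interior of its outer interface. The traces agree on $\p D$ by Lemma~\ref{le:ucp}. After exchanging the media if necessary, $q\ge c/\tau$ in a collar of $\p D$. Lemma~\ref{le:collar} and \eqref{eq:mono} give $E_1=0$ in $D$. Lemma~\ref{le:ucp} then gives $V_1=V_2=0$.

(b) If $\mu_1=\mu_2$, then \eqref{eq:mono} shows that one solution vanishes, and unique continuation gives the other. The case $\epsilon_1=\epsilon_2$ follows by the duality $(E,H)\mapsto(H,-E)$.

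Suppose that both parameters differ. Since $\p B$ is connected, a divergence-free field $X$ with zero tangential trace satisfies $\|X\|_B\le C\|\curl X\|_B$ \cite{ABDG}. Integration by parts then gives $\|X\|_B+\|\curl X\|_B\le C\|\curl\curl X\|_B$. Apply this to $E_1-E_2$ and $H_1-H_2$, and put $N=\|V_1\|_B+\|V_2\|_B$. The four fields $E_1-E_2$, $\epsilon_1E_1-\epsilon_2E_2$, $H_1-H_2$ and $\mu_1H_1-\mu_2H_2$ then have norms at most $C\tau N$. Hence $N\le C\tau N$, and $N=0$.
\end{proof}

Our first main theorem concerns nonconducting media and arbitrary sources.

\begin{thm}\label{th:1}
Let $\sigma_1=\sigma_2=0$ and $J_1,J_2\in L^2(B)^3$. Assume one of the following:
\begin{enumerate}
\item[(i)] both media are piecewise analytic, on possibly different partitions, and \eqref{eq:imp} holds (for example, $\mu_1=\mu_2$);
\item[(ii)] both media are piecewise constant on the same Lipschitz partition, and $\mu_1=\mu_2$;
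\item[(iii)] both media are constant in $B$.
\end{enumerate}
If $\Pi_1=\Pi_2\ne0$, then
\[
\epsilon_1=\epsilon_2,\qquad\mu_1=\mu_2,\qquad\curl\big((J_1-J_2)/\epsilon_1\big)=0\quad\text{in }\R^3 .
\]
If also $\nabla\cdot J_1=\nabla\cdot J_2$ in $\R^3$, then $J_1=J_2$.
\end{thm}
\begin{proof}
By \eqref{eq:ext}, the solutions $V_j(s)$ of Lemma~\ref{le:rev} agree outside $B$. In case (i), apply that lemma with $\zeta=e^{i\pi/4}$, and then Proposition~\ref{pr:rigid}(A). For the other cases, note that $V_1(s)|_B$ is meromorphic in $s\ne0$, and not identically zero by Lemmas~\ref{le:rev} and~\ref{le:ucp}. It is therefore nonzero at arbitrarily large and arbitrarily small $s>0$, and Lemma~\ref{le:lip} applies.

In each case the media coincide. So $J_1-J_2$ is silent, and Lemma~\ref{le:silent} gives the remaining claims.
\end{proof}

By Lemma~\ref{le:silent}, neither the hypothesis $\Pi_1\ne0$ nor the conclusion about the sources can be improved. For conducting media we need a notion of exceptional set.

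\begin{defn}
A set $\mathcal N\subset L^2(B)^3$ is \emph{thin} if $\mathcal N\cap X$ is meagre in $X$ for every closed subspace $X$ that contains $\curl C_c^\infty(b)^3$ for some ball $b\subset B$.
\end{defn}

For instance, $X$ may consist of all sources, or all divergence-free sources, supported in a given closed ball.

\begin{thm}\label{th:2}
Fix the first medium, and let the second range over one of the following classes.
\begin{enumerate}
\item[(i)] The first medium is as in Proposition~\ref{pr:res}. The second is piecewise constant with $\mu_2=1$. Either the two partitions are analytic, and possibly different, or they are the same Lipschitz partition.
\item[(ii)] Both media are constant in $B$, with no relation between their parameters.
\end{enumerate}
There is a thin set $\mathcal N$, depending only on the first medium, with the following property. If $J_1\notin\mathcal N$, $J_2\in L^2(B)^3$ and $\Pi_1=\Pi_2$, then
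\[
(\epsilon_1,\mu_1,\sigma_1)=(\epsilon_2,\mu_2,\sigma_2),
\]
and $J_1-J_2$ satisfies \eqref{eq:silent}. If also $\nabla\cdot J_1=\nabla\cdot J_2$ in $\R^3$, then $J_1=J_2$. In case \textup{(i)}, $\mathcal N$ is a linear subspace of infinite codimension.
\end{thm}
\begin{proof}
By Lemma~\ref{le:silent}, it suffices to show that the media coincide.

\smallskip
\emph{Case} (i). With $E_n$ from Proposition~\ref{pr:res}, let
\[
\mathcal N=\Big\{J:\ \int_BJ\cdot E_n=0\text{ for all large }n\Big\}.
\]
On a ball $b$ inside a region, the fields $\curl E_n$ are nonzero by Lemma~\ref{le:ucp}. They are eigenfunctions of $\Delta$ with eigenvalues $\tau_n(\epsilon_1\tau_n-\sigma_1)$, which we may assume distinct. So the functionals $J\mapsto\int J\cdot E_n$ are linearly independent on $\curl C_c^\infty(b)^3$. Thus $\mathcal N$ is a thin subspace, and it is an increasing union of closed subspaces of infinite codimension. By Baire's theorem it has infinite codimension itself.

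If $J_1\notin\mathcal N$, then $U_1$ has poles at infinitely many $-\tau_n$. Leading Laurent coefficients are nonzero outside $B$. Hence $U_2$ has poles of the same orders, and the leading coefficients agree outside $B$. They satisfy \eqref{eq:doub}. After changing the sign of their electric parts, they solve \eqref{eq:hom} at $s=\tau_n$ with conductivities $-\sigma_j$. Now apply Proposition~\ref{pr:rigid}(B) or Lemma~\ref{le:lip}(a).

\smallskip
\emph{Case} (ii). Let $\mathcal N$ be the set of sources whose measurement also arises from a different constant medium. Fix $X$ and $b$ as in the definition of thinness. Put $a_j=\sigma_j/\epsilon_j$ and $A_j(s)=-E_j(s)/s$. In $B$,
\begin{equation}\label{eq:pot}
\mu_jH_j=\curl A_j,\qquad\curl H_j+\epsilon_js(s+a_j)A_j=J_j .
\end{equation}
For $j=2$ these equations are unchanged by $s\mapsto s^*=-a_2-s$. For two potentials $A$ and $\mathsf a$ with magnetic fields $H$ and $\mathsf h$, the boundary term in Green's formula is
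\[
[A,\mathsf a]=\int_{\p B}(\nu\times H)\cdot\mathsf a+(\nu\times A)\cdot\mathsf h .
\]

Let $(\mathsf a,\mathsf h)$ be smooth near $\p B$. Let $s\notin[-a_1,0]$ be real and not a resonance of the first medium. Then $[A_1(s),\mathsf a]=\int_BJ_1\cdot w_s$ for a field $w_s$ independent of $J_1$. Choosing $J_1$ so that $A_1(s)\in C_c^\infty(B)^3$, we find
\begin{equation}\label{eq:w}
\curl\curl w_s+\epsilon_1\mu_1s(s+a_1)w_s=0\quad\text{in }B .
\end{equation}
We shall use the following fact.

\smallskip\noindent
$(*)$ \emph{If $s>0$ and $\curl w_s=0$ in $b$, then $(\mathsf a,\mathsf h)$ has the tangential traces of a square integrable vacuum solution, in potential form, outside $B$.}

\smallskip\noindent
Indeed, $w_s=0$ by \eqref{eq:w} and analyticity. By Lemma~\ref{le:weight}, there is a square integrable source-free solution for the first medium off $\p B$ whose inner and outer traces differ by those of $(\mathsf a,\mathsf h)$. Green's formula identifies its inner part with $w_s$. The negative of its outer part is the solution claimed in $(*)$.

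\smallskip
First consider second media with $a_2=a_1=a$. For small $s>0$, put $\tau^2=s(s+a)$. By \eqref{eq:pot}, the fields
\[
\big(-\tau(A_j(s)-A_j(s^*)),\ H_j(s)-H_j(s^*)\big)
\]
satisfy the hypotheses of Lemma~\ref{le:lip}(b), away from poles. Hence $A_1(s)=A_1(s^*)$ in $B$, and this extends to all $s$ by meromorphy. If $a=0$, then $J_1$ is silent by Theorem~\ref{th:1}, and the silent sources meet $X$ in a proper closed subspace.

If $a>0$, fix $s>0$ such that $s^*$ is not a resonance of the first medium. For $z\in B$ put $\mathsf a_k=\curl(\Phi_k(\cdot-z)e_1)$ and $\mathsf h_k=\curl\mathsf a_k$. Green's formula outside $B$ gives $[A_1(k),\mathsf a_k]=0$ for $k>0$, and hence for $k=s^*$. Therefore
\[
[A_1(s),\mathsf a_{s^*}]=0 .
\]
This is a closed linear condition on $J_1$ that does not involve the second medium. If it held on all of $X$, then $(*)$ would give $[\mathsf a_s,\mathsf a_{s^*}]=0$. But this pairing equals $\pm(s^2-s^{*2})\int_{B_R\setminus B}\mathsf a_s\cdot\mathsf a_{s^*}$, up to a term on $\p B_R$ that is bounded in $z$. The integral tends to infinity as $z\to\p B$, because the two fields have the same leading singularity, of order $|x-z|^{-2}$. So for a suitable $z$ the condition defines a proper closed subspace of $X$.

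\smallskip
Next consider parameters $\mathbf m=(\epsilon_2,\mu_2,\sigma_2)$ near a fixed $\mathbf m_0$ with $a_2\ne a_1$. Fix $s>0$ such that, at $\mathbf m_0$, the number $s^*$ is less than $-a_1$ and is not a resonance of the first medium. Take four plane waves $\mathsf a^i=p_ie^{k\theta_i\cdot x}$, with distinct $\theta_i\in\mathbb S^2$, real $p_i\perp\theta_i$, $p_i\ne0$, and $k^2=\epsilon_2\mu_2s(s+a_2)$. Put $\mathsf h^i=\mu_2^{-1}\curl\mathsf a^i$ and
\[
L_{\mathbf m}J_1=\big([A_1(s)-A_1(s^*),\mathsf a^i]\big)_{i=1}^4\in\R^4 .
\]
This bounded operator depends smoothly on $\mathbf m$. If $\Pi_1=\Pi_2$, then the pairings at $s$ and at $s^*$ both equal $\int_BJ_2\cdot\mathsf a^i$. So $L_{\mathbf m}J_1=0$.

We claim that $L_{\mathbf m_0}$ maps $X$ onto $\R^4$. Otherwise some nontrivial combination $\mathsf a$ of the plane waves has $\curl w_s=\curl w_{s^*}$ in $b$. Since $s(s+a_1)\ne s^*(s^*+a_1)$, both sides vanish by \eqref{eq:w}. By $(*)$, $\mathsf a|_B$ then extends to a square integrable source-free solution for the second medium in $\R^3$. Lemma~\ref{le:weight} gives $\mathsf a=0$, a contradiction.

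Choose a four-dimensional space $X_0\subset X$ and a compact neighbourhood $\mathcal Q$ of $\mathbf m_0$ such that $L_{\mathbf m}|_{X_0}$ is invertible for $\mathbf m\in\mathcal Q$. The set $\{J\in X:L_{\mathbf m}J=0\text{ for some }\mathbf m\in\mathcal Q\}$ is closed. It meets each translate of $X_0$ in a smooth image of the three-dimensional set $\mathcal Q$, so it is nowhere dense. Countably many such neighbourhoods cover the parameters with $a_2\ne a_1$. Hence $\mathcal N\cap X$ is meagre.
\end{proof}

Finally, we show that \eqref{eq:imp} cannot be omitted from Theorem~\ref{th:1}(i). The construction is a Liouville transformation.

\begin{prop}\label{pr:ex}
Let $B$ be the unit ball, and let the first medium be the vacuum. There are a different nonconducting medium, analytic on $\overline B$, and divergence-free sources $J_1,J_2\in C_c^\infty(B)^3$ such that $\Pi_1=\Pi_2\ne0$ on all of $\p B$.
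\end{prop}
\begin{proof}
For a radial medium and $\mathcal E=r^{-2}u(r,t)\,e_3\times x$, where $r=|x|$, system \eqref{eq:max} reduces to
\begin{equation}\label{eq:rad}
\epsilon\,\p_t^2u=\p_r(\mu^{-1}\p_ru)-\frac{2u}{\mu r^2},\qquad\p_tu|_{t=0}=0,
\end{equation}
with the divergence-free source $J=-\epsilon\,\mathcal E|_{t=0}$. Let $u_1(\rho,t)$ be a vacuum solution with $0\ne u_1(\cdot,0)\in C_c^\infty(0,1)$. For small $\eta>0$ and $0\le\rho\le1$, put
\[
\phi(\rho)=1+\eta(1-\rho^2)^2,\qquad
r(\rho)=\rho\exp\int_1^\rho\Big(\sqrt{1-\tfrac{t^2\phi''(t)}{2\phi(t)}}-1\Big)\frac{dt}{t}.
\]
Then $r$ is an odd analytic function that maps $[0,1]$ diffeomorphically onto itself, and $2(r'/r)^2+\phi''/\phi=2/\rho^2$. At radius $r=r(\rho)$ define
\[
\epsilon_2=\frac{\phi^2}{r'},\qquad\mu_2=\frac1{\phi^2r'},\qquad u_2(r,t)=\frac{u_1(\rho,t)}{\phi(\rho)},
\]
and let $u_2=u_1$ for $r>1$. The parameters are even analytic functions of $r$, hence analytic in $x$, and $\epsilon_2/\mu_2=\phi^4\not\equiv1$.

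We have $\mu_2^{-1}\p_ru_2=\phi\,\p_\rho u_1-\phi'u_1$. Since $\phi(1)=1$ and $\phi'(1)=0$, both $u_2$ and $\mu_2^{-1}\p_ru_2$ are continuous at $r=1$. For $r<1$,
\[
\p_r(\mu_2^{-1}\p_ru_2)-\frac{2u_2}{\mu_2r^2}=\frac{\phi}{r'}\Big(\p_\rho^2u_1-\frac{2u_1}{\rho^2}\Big)=\epsilon_2\,\p_t^2u_2 .
\]
So $u_2$ solves \eqref{eq:rad}, and the two fields agree outside $B$. The measurement is nonzero by Lemma~\ref{le:silent}.
\end{proof}

\begin{rem}\label{re:open}
The strongest statement one might hope for is that every nonzero measurement determines the medium. Proposition~\ref{pr:ex} disproves this for piecewise analytic media. Theorem~\ref{th:1} proves it for nonconducting piecewise analytic media with known permeability. For piecewise constant media, three questions are not settled here. The first is whether the thin set in Theorem~\ref{th:2} can be reduced to the silent sources. The second is whether unknown interfaces may be merely Lipschitz. The third is whether the restrictions on $\mu$ are needed for media with several layers.
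\end{rem}

\begin{thebibliography}{99}
\bibitem{AM} R. Albanese and P. Monk, \emph{The inverse source problem for Maxwell's equations}, Inverse Problems 22 (2006), 1023--1035.
\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.
\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{Be} J. T. Beale, \emph{Purely imaginary scattering frequencies for exterior domains}, Duke Math. J. 41 (1974), 607--637.
\bibitem{CN} F. Cakoni and H.-M. Nguyen, \emph{On the discreteness of transmission eigenvalues for the Maxwell equations}, SIAM J. Math. Anal. 53 (2021); arXiv:2004.14670.
\bibitem{DLU} Y. Deng, H. Liu and G. Uhlmann, \emph{On an inverse boundary problem arising in brain imaging}, J. Differential Equations 267 (2019); arXiv:1702.00154.
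\bibitem{Fe} A. Feizmohammadi, \emph{Reconstruction of 1-D evolution equations and their initial data from one passive measurement}, arXiv:2501.10590.
\bibitem{FH} D. Finch and K. S. Hickmann, \emph{Transmission eigenvalues and thermoacoustic tomography}, Inverse Problems 29 (2013); arXiv:1306.5481.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{JLNZ} Y. Jiang, H. Liu, T. Ni and K. Zhang, \emph{Fourier--Laplace injectivity for oblique and polygonal cylinders in passive inverse problems}, arXiv:2610.12983.
\bibitem{KL} Y. Kian and H. Liu, \emph{Uniqueness and stability in determining the wave equation from a single passive boundary measurement}, Comm. Partial Differential Equations 51 (2026); arXiv:2507.10012.
\bibitem{KU} Y. Kian and G. Uhlmann, \emph{Determination of the sound speed and an initial source in photoacoustic tomography}, Trans. Amer. Math. Soc. 378 (2025); arXiv:2302.03457.
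\bibitem{KM} C. Knox and A. Moradifam, \emph{Determining both the source of a wave and its speed in a medium from boundary measurements}, Inverse Problems 36 (2020); arXiv:1803.06750.
\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. 22 (1969), 737--787.
\bibitem{LU} H. Liu and G. Uhlmann, \emph{Determining both sound speed and internal source in thermo- and photo-acoustic tomography}, Inverse Problems 31 (2015), 105005.
\bibitem{Mo1} A. Moradifam, \emph{Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint}, arXiv:2607.19799.
\bibitem{Mo2} A. Moradifam, \emph{Localization of sparse passive sources with unknown wave speed from low-frequency boundary data}, arXiv:2611.39884.
\bibitem{Mor} C. B. Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.
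\bibitem{Sy} J. Sylvester, \emph{Discreteness of transmission eigenvalues via upper triangular compact operators}, SIAM J. Math. Anal. 44 (2012); arXiv:1104.4336.
\end{thebibliography}

\end{document}
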